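# Stability of the Anyon Fermi Liquid against Pairing at Arbitrary Angular Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study pairing of a single species of anyons, represented as fermions coupled to a Chern-Simons field of level $\kappa$. We use the zero-temperature Eliashberg approximation, including the back-reaction of the gap on the gauge propagator, and prove three statements within it. For large $\kappa$, every paired state of definite angular momentum $\ell$ has higher energy than the normal state, whatever $\ell$ and whatever the size and frequency dependence of the gap; pairing requires an additional attraction $1/(4\ln\kappa+O(1))$. For every $\kappa$, pairing is excluded at all sufficiently large $|\ell|$, so there is no Kohn-Luttinger effect. At the coupling of the half-filled Landau level, the normal state is linearly stable for all $\ell$.

---

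When an external magnetic field cancels the mean statistical field, a gas of identical anyons has a Fermi surface. The best known example is the half-filled Landau level [1]. Greiter, Wen and Wilczek [2] proposed that the Aharonov-Bohm attraction makes this Fermi surface unstable to pairing. Dobroliubov, Kogan and Semenoff [3] argued that at large $\kappa$ the induced magnetic repulsion prevents this. Their argument is a parametric estimate of the static gap equation for an exponentially small gap. It leaves two possibilities open: a Kohn-Luttinger instability [4] at very large angular momentum, which they considered implausible, and pairing at strong coupling.

Later work confirmed the repulsion at fixed $\ell$ and low energy. Bonesteel [5], using the method of Ubbens and Lee [6], estimated that gauge fluctuations add a term $|\Delta|^{5/3}$ to the energy. Metlitski, Mross, Sachdev and Senthil [7] found a finite pairing threshold in an $\epsilon$-expansion.

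These arguments use a repulsion independent of $\ell$. At any fixed nonzero frequency, however, the magnetic interaction is *attractive* in high partial waves [8,9]. Omitting the self-energy and the back-reaction, Wang, Mandal, Chung and Chakravarty [10] found numerically that this attraction can produce pairing for $\ell\ge3$. Pairing has also been reported for Dirac composite fermions with Coulomb forces [11]. Most recently, Kukreja, Willerton and Lee [12] followed all partial waves with a functional renormalization group. They showed how the attraction competes with the incoherence of the fermions, but left the outcome for the gauge theory in two dimensions uncertain.

In this Letter we decide this competition in the self-consistent one-loop theory, without assuming that the gap is small. No small parameter helps, because for each $\kappa$ and each large $\ell$ there is an energy at which the two effects are of the same order. We therefore prove an inequality, with explicit constants, that bounds one by the other.

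The system is described by
$$
{\cal L}=-\frac\kappa2\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu A_\lambda+\Psi^\dagger\Big(i\partial_0-A_0-\frac{(-i\nabla-{\bf A})^2}{2m}+\epsilon_F\Big)\Psi ,\qquad \kappa>0. \tag{1}
$$
We use imaginary frequencies, in units of $4\epsilon_F$. Scattering along the Fermi surface through an angle $2\varphi$, $0\le\varphi\le\pi/2$, transfers momentum $q=2p_Fs$, where $s=\sin\varphi$. In the normal state the polarization operator has the standard low-frequency form [1,3]
$$
\Pi_{00}=N_F=\frac m{2\pi},\qquad \Pi=N_Fv_F^2\Big(\frac{s^2}3+\frac{|\Omega|}s\Big).
$$
With $v_\perp=v_F\cos\varphi$, the Cooper and exchange amplitudes are
$$
U_{\rm pair}=\frac{\Pi+\Pi_{00}v_\perp^2-2i\kappa qv_\perp}{\Pi_{00}\Pi+\kappa^2q^2},\qquad
U_{\rm ex}=\frac{\Pi-\Pi_{00}v_\perp^2}{\Pi_{00}\Pi+\kappa^2q^2}.
$$
The three terms of $U_{\rm pair}$ are the induced Coulomb, magnetic and Aharonov-Bohm interactions. Put $\eta=4\pi\kappa$, $a=\eta^2+\frac13$ and $\Gamma=\cos\varphi-i\eta\sin\varphi$. The half-filled Landau level is $\eta=1$. Completing the square gives
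$$
N_FU_{\rm pair}=1+\Gamma^2D,\qquad N_FU_{\rm ex}=1-|\Gamma|^2D,\qquad D=\frac s{as^3+|\Omega|}. \tag{2}
$$

Now let the gap be $\Delta(\omega)e^{i\ell\phi_{\bf p}}$, with $\ell$ odd and $\Delta(\omega)$ even. It vanishes above a fixed cutoff $\Lambda\le\frac14$, that is, at most $\epsilon_F$. Define
$$
f=\frac{\Delta}{\sqrt{\omega^2+|\Delta|^2}},\qquad g={\rm sgn}\,\omega\,\sqrt{1-|f|^2}.
$$
We allow *every* even measurable complex $f$ with $|f|\le1$ and support in $[-\Lambda,\Lambda]$.

The back-reaction replaces the Landau damping $|\Omega|$ in $D$ by the Mattis-Bardeen expression [13], with the prefactor kept at its usual small-angle value:
$$
P=P_0+P_1\cos\chi,\qquad P_0=\frac12\int(1-gg')\,d\omega,\qquad P_1=\frac12\int\bar ff'\,d\omega . \tag{3}
$$
Primes on $f$ and $g$ denote the argument $\omega'=\omega+\Omega$, and $P_1$ is real because $f$ is even. The angle $\chi$ is the phase of the anomalous loop relative to the normal one:
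$$
\Gamma^2e^{-2i\ell\varphi}=|\Gamma|^2e^{-i\chi},\qquad \chi=2\ell\varphi+2\arctan(\eta\tan\varphi).
$$
For a small constant gap and $\Omega=\chi=0$ we get $P=\pi\Delta$, which is the Meissner term $\Delta\epsilon_F/qv_F$ of [3]. At large $\ell$ the factor $\cos\chi$ is essential. Where it is negative, a gap can reduce the polarization and so lower the energy.

Write $\langle\cdots\rangle=\frac2\pi\int_0^{\pi/2}d\varphi\,(\cdots)$, $V_N=\langle|\Gamma|^2D\rangle-1$ and $V_\ell=\langle|\Gamma|^2D\cos\chi\rangle$. The Eliashberg equations for $|\omega|\le\Lambda$ are
$$
Z\omega=\omega+\int_0^\omega V_N+\tfrac12V_N*(g-{\rm sgn}),\qquad Z\Delta=-\tfrac12V_\ell*f .
$$
They are the stationarity conditions of
$$
E_\ell[f]=\int_0^\infty d\Omega\,\Big\langle|\Gamma|^2s\,\ln\frac{as^3+P}{as^3+\Omega}\Big\rangle . \tag{4}
$$
Indeed, $\delta E_\ell=-\int(Z\omega\,\delta g+{\rm Re}\,Z\bar\Delta\,\delta f)\,d\omega$ with $Z\omega$ and $Z\Delta$ given by the right-hand sides above, while $g^2+|f|^2=1$. Up to a positive factor, (4) is the Luttinger-Ward energy [14] measured from the normal state, written in terms of the unit vector $(g,f)$ as in [15].

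An additional short-range attraction of dimensionless strength $\lambda$ in the channel $\ell$ adds $-\lambda|\int_0^\Lambda f|^2$ to (4). The threshold for pairing, by a transition of any order, is therefore
$$
\lambda_c(\kappa,\ell)=\inf_f\ E_\ell[f]\Big/\Big|\int_0^\Lambda f\,d\omega\Big|^2 .
$$
For free fermions the threshold is zero. Our results are as follows, with constants $\kappa_0,\ell_0,C$ that depend only on $\Lambda$.

**A)** *If $\kappa\ge\kappa_0$, then for every odd $\ell$ and every $f\ne0$ we have $E_\ell[f]>0$. Moreover $|\lambda_c^{-1}-4\ln\kappa|\le C$.*

**B)** *If $|\ell|\ge\ell_0$, then for every $\kappa>0$ and every $f\neq0$ we have $E_\ell[f]>0$. For each $\kappa$, the threshold $\lambda_c$ has a positive lower bound independent of such $\ell$.*

**C)** *If $\kappa=1/4\pi$, the part of $E_\ell[f]$ quadratic in $f$ is strictly positive for every odd $\ell$.*

Steps 1 to 5 below establish the basic inequality, and steps 6 to 8 prove A, B and C. From here on, integrals without limits run over $(0,\infty)$, and $c,C$ denote positive constants. We set
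$$
M=\int|f|^2,\qquad h=P_0-\Omega,\qquad P_\pm=P_0\pm|P_1|,\qquad B=\int(h+|P_1|)\,d\Omega,\qquad b=\frac\pi{\sqrt3}=1.81379\ldots
$$
Both $h$ and $P_1$ vanish for $\Omega>2\Lambda$.

**1)** The polarization obeys
$$
P_+P_-\ge\Omega^2,\qquad 0\le h\le2M,\qquad|P_1|\le M,\qquad\int|P_1|\le\Big(\int|f|\Big)^2 . \tag{5}
$$
For the first inequality, note that $1-gg'$ is the length of the vector $(|ff'|,\,g'-g)$ and that $\int_{\mathbb R}(g'-g)\,d\omega=2\Omega$. The triangle inequality then gives $P_0^2\ge P_1^2+\Omega^2$, and hence $h\ge0$. For $h\le 2M$, use $1-gg'\le2$ on $-\Omega<\omega<0$ and $1-gg'\le|f|^2+|f'|^2$ elsewhere. The bounds on $P_1$ follow from the Schwarz inequality and Fubini's theorem.

Since $g$ is odd, $\int_0^Xh\,d\Omega$ equals $\frac12\iint(1-gg')$ over the region $\omega,\omega'>0$, $|\omega-\omega'|<X<\omega+\omega'$. Insert the identity $2(1-gg')=|f|^2+|f'|^2+(g-g')^2$, which was used for phonon pairing in [16]. This gives $\int_0^Xh\ge\int|f|^2\min(\omega,X)\,d\omega$. By superposition, for any nonincreasing $v\ge0$,
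$$
\int vh\,d\Omega\ \ge\ \int|f|^2\sigma\,d\omega,\qquad\sigma(\omega)=\int_0^\omega v , \tag{6}
$$
with equality to second order in $f$.

**2)** We next separate the cost of pairing from the possible gain. The logarithm is concave in $\cos\chi$, so for $\xi>0$
$$
\ln\frac{\xi+P}{\xi+\Omega}\ge S(\xi,\Omega)+\cos\chi\ {\rm artanh}\frac{P_1}{\xi+P_0},\qquad
S=\frac12\ln\frac{(\xi+P_+)(\xi+P_-)}{(\xi+\Omega)^2}. \tag{7}
$$
The coefficient of $\cos\chi$ integrates to a Laplace transform:
$$
\int{\rm artanh}\frac{P_1}{\xi+P_0}\,d\Omega=\int e^{-\xi t}R(t)\,dt,\qquad R(t)=\frac1t\int e^{-tP_0}\sinh(tP_1)\,d\Omega . \tag{8}
$$
Here $R(t)\ge0$, even if $f$ changes sign. Indeed $P_1$ is an autocorrelation, so it and $\sinh tP_1$ are positive definite functions of $\Omega\in\mathbb R$. Also $P_0=M+\frac14\|g'-g\|_2^2$, so $e^{-tP_0}$ is a Gaussian of a Hilbert space distance, which is positive definite [17]. The product is even, positive definite and compactly supported, so its integral is nonnegative.

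By (5), the cost satisfies
$$
\frac12\ln\Big(1+\frac{2\xi h}{(\xi+\Omega)^2}\Big)\le S\le\frac h\xi . \tag{9}
$$
To integrate it over angles, use $\int s\ln(1+P/s^3)\,ds=bP^{2/3}$ and the known inequality [18]
$$
\tfrac12\big(P_+^{2/3}+P_-^{2/3}\big)\ge\big[\tfrac13\big(P_++P_-+\sqrt{P_+P_-}\big)\big]^{2/3}.
$$
(With $P_\pm\propto e^{\pm3\zeta}$ and $z=\cosh\zeta$, this reads $(z-1)^2(8z^4+16z^3+12z^2-8z-10)\ge0$.) By (5), its right side is at least $(\Omega+\frac23h)^{2/3}$. Convexity of $x^{-1/3}$ gives $(\Omega+\frac23h)^{2/3}-\Omega^{2/3}\ge\frac49h(\Omega+\frac13h)^{-1/3}$. Hence
$$
\int s\,S(s^3,\Omega)\,ds\ge b\,v(\Omega)h(\Omega),\qquad v(\Omega)=\tfrac49\big(\Omega+\tfrac23M\big)^{-1/3}. \tag{10}
$$
From now on $v$ denotes this function.

**3)** We need a bound of Hardy type. Suppose $0\le U\le U_1+U_\infty$, where $U_\infty\ge0$ is a constant, $U_1\ge0$ is nonincreasing, and $\int_0^XU_1\le3\rho X^{1/3}$ for all $X$. Then
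$$
\int|P_1|e^{-t\Omega}d\Omega\le\Big(\frac{\rho r}{t^{1/3}}+\frac{U_\infty}t\Big)\int\frac{|f|^2}U\,d\omega,\qquad r=\frac3{2^{1/3}}<2.3812 . \tag{11}
$$
To see this, recall that $e^{-t|\omega|}/2t$ is the Green function of $t^2-\partial_\omega^2$. The left side is therefore at most
$$
\sup_\Phi\ \frac{(\int|f|\Phi)^2}{\int(\dot\Phi^2/t+t\Phi^2)},
$$
where a dot means $d/d\omega$. After the Schwarz inequality, it remains to bound $\int U\Phi^2$ by the denominator. The constant contributes $U_\infty/t$. For $U_1$ we may take $\Phi$ nonincreasing, by rearrangement [19], and then $\int U_1\Phi^2\le\rho\int\omega^{-2/3}\Phi^2$.

By scaling we may set $t=1$. Let $z=(2\omega)^{2/3}$ and $y=\sqrt{z/(1+z)}$. Bernoulli's inequality gives
$$
\dot y+1-y^2=\frac2{3z}\Big[(1-y^2)^{3/2}+\frac32y^2\Big]\ge\frac2{3z}=\frac{\omega^{-2/3}}r .
$$
Since $y(0)=0$, expanding $\int(\dot\Phi+y\Phi)^2\ge0$ yields $\int\omega^{-2/3}\Phi^2\le r\int(\dot\Phi^2+\Phi^2)$. This proves (11).

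**4)** We can now bound the gain by the cost. For $M\le\omega_0\le\infty$ let $I(\omega_0)=\int_0^{\omega_0}vh\,d\Omega$. We claim that
$$
R(t)\le\big[4.61+7(\omega_0t)^{-2/3}\big]\,t^{-1/3}I(\omega_0),\qquad I(\infty)\ge\frac17\int|f|^2\omega^{2/3}d\omega . \tag{12}
$$
Both statements are invariant under rescaling of frequency, so take $M=\frac32$. With $u=(1+\omega)^{1/3}$, the weight in (6) is $\sigma=\frac23(u^2-1)$. Because $|f|\le1$, (6) gives
$$
I(\omega_0)\ge\int_0^M\sigma\,d\omega>0.2248\,M^{5/3}. \tag{13}
$$
The same constraint lets us remove the zero of $\sigma$. Put $\tilde\sigma=\frac23[\max(u^2,1.44)-1.104]$. Since $\int(1.44-u^2)_+d\omega=0.155328<0.104M$, we have $\int|f|^2(\tilde\sigma-\sigma)\le0$. Therefore
$$
I(\omega_0)\ge\int|f|^2\,\tilde\sigma\big(\min(\omega,\omega_0)\big)\,d\omega .
$$
As $\tilde\sigma\ge\omega^{2/3}/7$, the second claim in (12) follows.

Next we show that $\frac23\int_0^Xd\omega/\tilde\sigma\le3.75X^{1/3}$. Let $u=(1+X)^{1/3}$. For $u\le1.2$ the left side is $X/0.336$, and the bound is clear. For $u\ge1.2$, using $(w^2-1.104)^{-1}\ge w^{-2}+1.104w^{-4}$ on $w>u$, the left side is
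$$
\frac{0.728}{0.336}+\int_{1.2}^u\frac{3w^2dw}{w^2-1.104}\le3u+2.843-\frac{3.312}u-\frac{1.218}{u^3}.
$$
In this range concavity of the cube root gives $X^{1/3}\ge u-0.433/u^2$. It thus suffices that
$$
u^2(0.75u^2-2.843u+2.7)+(0.612u^2-1.624u+1.218)\ge0,
$$
and both quadratics have negative discriminant. We may therefore apply (11) with $\rho=15/8$ and $U_\infty=7\omega_0^{-2/3}$:
$$
\int|P_1|e^{-t\Omega}d\Omega\le\big[4.465+7(\omega_0t)^{-2/3}\big]\,t^{-1/3}I(\omega_0). \tag{14}
$$

It remains to pass from (14) to the nonlinear quantity $R$. The modulus of $t^{-1}e^{-tP_0}\sinh tP_1$ is $|P_1|$ times the mean of $e^{-tp}$ over $P_-\le p\le P_+$. Let $w(x)=e^{-x}$ for $x\le2$ and $w(x)=4e^{-2}/x^2$ for $x\ge2$. Then $w\ge e^{-x}$, and $w$ is an increasing concave function of $x^{-2}$. The mean of $p^{-2}$ is $1/P_+P_-\le\Omega^{-2}$, so by Jensen's inequality the mean of $e^{-tp}$ is at most $w(t\Omega)$. In particular
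$$
R(t)\le B,\qquad R(t)\le(1+e^{-2})M/t. \tag{15}
$$
If $tM\ge1.2$, then (13) and (15) give $R\le4.48\,t^{-1/3}I(\omega_0)$.

If $tM\le1.2$, use the bound $w=e^{-t\Omega}$ for $t\Omega\le2$. For $t\Omega>2$, bound the mean by $e^{-t\Omega}\sinh(tM)/tM$ instead. Then $R$ exceeds the left side of (14) by at most
$$
\frac Mt\,e^{-2}\Big(\frac{\sinh tM}{tM}-1\Big)\le0.14\,t^{-1/3}I(\omega_0),
$$
again by (13). This proves (12).

**5)** At small angles, the angular integral of $e^{-\xi t}\cos\chi$ is governed by the even function
$$
k(x)=\int ue^{-u^3}\cos xu\,du=\sum_{n\ge0}(-1)^nk_nx^{2n},\qquad k_n=\frac{{\it\Gamma}\big(\frac{2n+2}3\big)}{3\,(2n)!},
$$
where ${\it\Gamma}$ is Euler's function. Attraction corresponds to $k<0$. With $k_-=\max(-k,0)$, we claim that
$$
J=\int k_-(x)\frac{dx}x<0.129 . \tag{16}
$$
First deform the $u$-contour to $0\to i\to i+\infty$. The vertical part contributes
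$$
-\int_0^1ye^{-xy}\cos y^3\,dy\le-\int(y-y^7)e^{-xy}dy .
$$
The horizontal part is at most $e^{-x}\int\sqrt{1+u^2}\,e^{3u-u^3}du<14e^{-x}$. Here we used $3u-u^3\le2-2(u-1)^2$ and $\sqrt{1+u^2}\le(3+u^2)/\sqrt8$. Thus
$$
x^2k(x)\le-1+5040x^{-6}+14x^2e^{-x}<0\qquad(x\ge6.45).
$$
For smaller $x$ the series gives

| $x$ | 0 | 1 | 2.1 | 2.2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|
| $k$ | 0.4514 | 0.3158 | 0.0132 | −0.0113 | −0.1480 | −0.1626 | −0.0911 | −0.0338 |

Since $|d^2k/dx^2|\le2k_1<0.3$, the function $k$ differs from its chord over $[x_1,x_2]$ by at most $0.15(x-x_1)(x_2-x)$. It therefore keeps its sign there if the end values have the same sign and $\sqrt{|k(x_1)|}+\sqrt{|k(x_2)|}>0.39(x_2-x_1)$. So $k>0$ on $[0,2.1]$ and $k<0$ on $[2.2,\infty)$. The interval $[2.1,2.2]$ contributes less than $0.001$ to $J$. The rest is
$$
\int ue^{-u^3}{\rm Ci}(2.2u)\,du=k_0\Big[\gamma_E+\ln2.2+\tfrac13\psi(\tfrac23)\Big]+\sum_{n\ge1}\frac{(-1)^nk_n(2.2)^{2n}}{2n}=0.1275\ldots,
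$$
with $\psi$ the digamma function. This proves (16).

Now consider the small-angle form of the energy, for any real $\mu$:
$$
G_\mu[f]=\int d\Omega\int s\,ds\,\ln\frac{s^3+P_0+P_1\cos\mu s}{s^3+\Omega}.
$$
By (7), (8) and (10), $G_\mu\ge bI(\infty)+\int t^{-2/3}k(\mu t^{-1/3})R(t)\,dt$. Since $R\ge0$, we may discard the positive part of $k$. After we insert (12), the remaining integral is at most $3J$, whatever the value of $\mu$. Hence
$$
G_\mu[f]\ \ge\ (b-3\cdot4.61\,J)\,I(\infty)\ \ge\ \frac1{280}\int|f|^2\omega^{2/3}d\omega . \tag{17}
$$
This is the basic inequality. It holds for all angular momenta and all gap functions.

**6)** To prove A, we show that for large $\eta$, uniformly in $\ell$ and $f$,
$$
E_\ell=\int h\,d\Omega+\frac2\pi a^{-2/3}G_\mu+O(\eta^{-2/3})B,\qquad\mu=2(\ell+\eta)a^{-1/3}. \tag{18}
$$
Split $|\Gamma|^2=\cos^2\varphi+\eta^2s^2$ in (4). By the mean value theorem, the logarithm equals $(h+P_1\cos\chi)/(as^3+P_*)$ with $0\le P_*\le5\Lambda$. We measure errors at fixed $\Omega$ in units of $h+|P_1|$.

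In the $\cos^2\varphi$ part, replace $\cos^2\varphi$ by 1 and $\sin\varphi$ by $\varphi$, and extend the integral to infinity. Each change costs $O(1/a)$. Then replace $\chi$ by $2(\ell+\eta)\varphi$. This alters $\cos\chi$ by $O(\min(1,\eta^3\varphi^3))$, which costs $O(1/\eta)$ after integration against $d\varphi/a\varphi^2$. The result is the term $G_\mu$ in (18).

In the $\eta^2s^2$ part we have
$$
\frac{\eta^2s^3}{as^3+P_*}=1+O\big(\min(1,\eta^{-2}s^{-3})\big),\qquad\cos\chi=-\cos2\ell\varphi+O\big(\min(1,1/\eta s)\big).
$$
The errors average to $O(\eta^{-2/3})$, and $\langle\cos2\ell\varphi\rangle=0$. This gives the term $\int h$ and proves (18).

Let $Q$ be the sum of the first two terms of (18). By (6) and (17), $Q\ge\int h$ and $Q\ge\int|f|^2(\omega+c\eta^{-4/3}\omega^{2/3})$. The Schwarz inequality gives
$$
\Big(\int|f|\Big)^2\le Q\int_0^\Lambda\frac{d\omega}{\omega+c\eta^{-4/3}\omega^{2/3}}=Q\,\big(4\ln\kappa+O(1)\big).
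$$
By (5), $B$ obeys a bound of the same form. Thus $E_\ell\ge Q\,[1-O(\eta^{-2/3}\ln\eta)]>0$ for large $\kappa$, and $\lambda_c^{-1}\le4\ln\kappa+C$.

For the opposite bound, take $f=\varepsilon/(|\omega|+\eta^{-4})$ on $|\omega|\le\Lambda$, and put $L=\ln(1+\Lambda\eta^4)$. To leading order as $\varepsilon\to0$,
$$
\int f=\varepsilon L,\qquad\int h\le\varepsilon^2L,\qquad G_\mu\le\tfrac23b\int\Omega^{-1/3}(h+|P_1|)\,d\Omega\le C\varepsilon^2\eta^{4/3}.
$$
The last bound follows by removing the cutoff and rescaling. Now (18) gives $\lambda_c\le(L+C)/L^2$, which completes the proof of A.

**7)** In view of A, it suffices to prove B for $\kappa\le\kappa_0$. Constants may now depend on $\kappa_0$. By (7) and (8),
$$
\frac\pi2E_\ell\ge{\cal S}+\int K_\ell(t)R(t)\,dt,
$$
where ${\cal S}=\int{\cal S}(\Omega)\,d\Omega$ and
$$
{\cal S}(\Omega)=\int_0^{\pi/2}|\Gamma|^2s\,S(as^3,\Omega)\,d\varphi,\qquad K_\ell(t)={\rm Re}\int_0^{\pi/2}\Gamma^2s\,e^{-ats^3-2i\ell\varphi}d\varphi .
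$$
We have $|\Gamma|^2d\varphi\ge(1-s^2)\,ds$. Hence (10) and the upper bound in (9) give ${\cal S}(\Omega)\ge(a^{-2/3}bv-2/a)h$. The lower bound in (9) gives ${\cal S}(\Omega)\ge ch$. Since $a\ge\frac13$,
$$
a^{2/3}{\cal S}(\Omega)\ge h\,\max(bv-3,\ c). \tag{19}
$$
In particular ${\cal S}\ge c\int h\ge cM^2/2$ and ${\cal S}\ge cI(\infty)$. By (12) and the Schwarz inequality, $(\int|f|)^2\le C{\cal S}$, and so $B\le C{\cal S}$.

Fix $\omega_0$ so small that $bv-3\ge1.81v$ whenever $\Omega,M\le\omega_0$. We claim that there is a $t_1$, independent of $f$, $\ell$ and $\kappa\le\kappa_0$, such that
$$
R(t)\le2.56\,t^{-1/3}a^{2/3}{\cal S}\qquad(t\ge t_1). \tag{20}
$$
If $M\le\omega_0$, this follows from (12) and $a^{2/3}{\cal S}\ge1.81\,I(\omega_0)$. If $M>\omega_0$, it follows from $R\le2\Lambda/t$ and ${\cal S}\ge c\omega_0^2$.

Compare $K_\ell$ with its small-angle form $K^0(t)=(at)^{-2/3}k\big(2(\ell+\eta)(at)^{-1/3}\big)$. The difference is ${\rm Re}\int F\,e^{-2i\ell\varphi}d\varphi$, where
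$$
F(t,\varphi)=\Gamma^2s\,e^{-ats^3}\,{\bf 1}_{\varphi<\pi/2}-\varphi\,e^{-2i\eta\varphi-at\varphi^3}.
$$
Since $\Gamma^2=e^{-2i\eta\varphi}+O(\varphi^2)$, we have $\int|F|\,dt\le C/(1+\varphi^2)$. Thus $F$ is integrable in $(t,\varphi)$, and it depends continuously on $\eta\in[0,4\pi\kappa_0]$ in $L^1$. By the Riemann-Lebesgue lemma, $\int|K_\ell-K^0|\,dt\to0$ as $|\ell|\to\infty$, uniformly in $\eta$. Two integrations by parts give $|k(x)|\le C/x^2$, so $\int_0^{t_1}|K^0|\,dt\to0$ as well.

On these two error terms we use $R\le B\le C{\cal S}$. On the rest we use (16) and (20). This gives
$$
\frac\pi2E_\ell\ge\big[1-3\cdot2.56\,J-o(1)\big]{\cal S}\ge\big[0.009-o(1)\big]{\cal S}.
$$
Together with ${\cal S}\ge c(\int|f|)^2$, this proves B.

**8)** At half filling $\Gamma=e^{-i\varphi}$ and $a=\frac43$. Thus $\cos\chi=\cos\mu\varphi$, where now $\mu=2|\ell+1|\in\{0,4,8,\dots\}$. Rescale frequencies by $a$, so that $f$ is supported in $|\omega|\le\frac3{16}$. The quadratic part of $E_\ell$ is then a positive multiple of ${\cal S}_2+{\cal T}$, where
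$$
{\cal S}_2=\int\Sigma|f|^2d\omega,\qquad\Sigma(\omega)=\int_0^{\pi/2}s\ln\Big(1+\frac\omega{s^3}\Big)d\varphi,
$$
$$
{\cal T}=\int_0^{\pi/2}s\,T(s)\cos\mu\varphi\,d\varphi,\qquad T(s)=\int e^{-ts^3}R_2(t)\,dt,\qquad R_2(t)=\int P_1e^{-t\Omega}d\Omega .
$$
We show that ${\cal T}\ge-0.92\,{\cal S}_2$.

First we bound $\Sigma$. Let $j(s)=(1-s^2)^{-1/2}{\bf 1}_{s<1}-1$. Since $\int j\,ds/s^2=0$,
$$
b\omega^{2/3}-\Sigma=\int\frac j{s^2}\Big[\omega-s^3\ln\Big(1+\frac\omega{s^3}\Big)\Big]ds .
$$
The bracket lies between $0$ and $\omega^2/(\omega+2s^3)$. The factor $j/s^2$ is negative for $s>1$, and on $(0,1)$ it is increasing with unit integral. Chebyshev's integral inequality therefore bounds the right side by $\int\omega^2ds/(\omega+2s^3)$, so $\Sigma\ge b\omega^{2/3}(1-0.53\,\omega^{2/3})$. It follows that $\int_0^Xd\omega/\Sigma\le1.065\cdot3X^{1/3}/b$ for $X\le\frac3{16}$. Applying (11) with $U=1/\Sigma$ on $[0,\frac3{16}]$, and separately (5) with the Schwarz inequality, we obtain
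$$
R_2(t)\le\min\big(1.40\,t^{-1/3},\ 1.01\big)\,{\cal S}_2 . \tag{21}
$$

Because $P_1$ is positive definite, $tR_2(t)$ is a positive superposition of the functions $t^2/(t^2+x^2)$. It is thus nonnegative and nondecreasing. This settles $\mu=0$, where ${\cal T}\ge0$. It also shows that
$$
\tau(s)=-s\frac{dT}{ds}=3s^3\int tR_2(t)e^{-ts^3}dt
$$
is nonnegative and nonincreasing. For $\mu\ge4$, integration by parts gives $(\mu^2-1){\cal T}=\int\tau\,dH$, where $H(s)=\int_0^sN\,ds/s$. Here $N=-1$ for $s>1$, and for $s\le1$
$$
N=(\mu^2-1)\int_0^\varphi\sin\varphi\cos\mu\varphi\,d\varphi=\mu\sin\varphi\sin\mu\varphi-(1-\cos\varphi\cos\mu\varphi).
$$

Put $\varphi_1=\pi/\mu\le\pi/4$ and $s_1=\sin\varphi_1$. Using $\cot\varphi\le1/\varphi$ and $1-\cos\varphi\le\varphi^2/2$, we find
$$
H(s_1)\ge\int_0^\pi\cos\frac z\mu\Big[\sin z-\frac{1-\cos z}z\Big]dz-\frac{\varphi_1^2}4\ge0.35\cos\varphi_1-\frac{\varphi_1^2}4>0 .
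$$
The second inequality holds because the bracket changes sign once, from positive to negative, and has integral $0.351\ldots$ On $[0,s_1]$ the function $N$ first rises from zero and then falls, so $H\ge0$ on this whole interval.

Beyond $s_1$, the first term of $N$ contributes to $H$ the increment of $\mu\int_0^\varphi\cos\varphi\sin\mu\varphi\,d\varphi$. This integral stays in $[0,2]$ and has slope at least $-\mu$ in $s$. The second term of $N$ is at least $-2$. Hence $H\ge-Y$, where $Y=0$ for $s\le s_1$ and
$$
Y(s)=\min\big(2,\ \mu(s-s_1)\big)+2\ln(s/s_1)\qquad(s\ge s_1).
$$
Since $\tau$ is nonincreasing, $(\mu^2-1){\cal T}\ge-\int\tau\,dY$.

For $\mu\ge8$, (21) gives $\tau\le3{\it\Gamma}(\frac53)\cdot1.40\,{\cal S}_2/s^2\le3.80\,{\cal S}_2/s^2$. Moreover
$$
\int\frac{dY}{s^2}\le\frac1{s_1^2}\Big(1+\frac{2\pi}{\pi+2}\Big)<\frac{2.223}{s_1^2},\qquad(\mu^2-1)s_1^2\ge63\sin^2\frac\pi8>9.22 .
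$$
For $\mu=4$, (21) gives $\tau\le3.03\,{\cal S}_2/s^3$, while $\int dY/s^3<4.52$ and $\mu^2-1=15$. In both cases ${\cal T}\ge-0.92\,{\cal S}_2$, which proves C. A contact repulsion between the particles only increases $a$, so C holds in its presence too.

We conclude that, in the self-consistent one-loop theory, the first possibility left open in [3] does not occur. The gauge field produces no pairing at large angular momentum for any coupling. Since the threshold in B is uniform in $\ell$, an additional short-range attraction whose harmonics tend to zero, such as the Kohn-Luttinger one, cannot change this. The second possibility, pairing at strong coupling, is confined to the bounded region $\kappa<\kappa_0$, $|\ell|<\ell_0$, and at half filling it cannot arise as a linear instability. At weak coupling the Aharonov-Bohm attraction $1/2\pi\kappa$ lies far below the threshold $1/(4\ln\kappa)$. This threshold says that an added attraction succeeds only when its own BCS gap reaches the order $\epsilon_F/\kappa^4$.

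These are theorems about the functional (4), and not about the exact anyon Hamiltonian. That functional omits vertex corrections, which are not controlled at the lowest energies [20]. Statements A and B compare energies of uniform states with definite $\ell$, so they do not exclude metastable solutions or large mixtures of different partial waves. First-order pairing in low partial waves at strong coupling, and the case of an unscreened Coulomb force, remain open.

**References**

[1] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] M. Greiter, X.-G. Wen and F. Wilczek, Phys. Rev. Lett. **66**, 3205 (1991).

[3] M. I. Dobroliubov, I. I. Kogan and G. W. Semenoff, *Investigations of Pairing in Anyon Systems*, preprint UBCTP 92-7 (1992).

[4] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).

[5] N. E. Bonesteel, Phys. Rev. Lett. **82**, 984 (1999), cond-mat/9807146.

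[6] M. U. Ubbens and P. A. Lee, Phys. Rev. B **49**, 6853 (1994).

[7] M. A. Metlitski, D. F. Mross, S. Sachdev and T. Senthil, Phys. Rev. B **91**, 115111 (2015), arXiv:1403.3694.

[8] T. Schäfer, *The Kohn-Luttinger Effect in Gauge Theories*, hep-ph/0606026.

[9] S. B. Chung, I. Mandal, S. Raghu and S. Chakravarty, arXiv:1305.3938.

[10] Z. Wang, I. Mandal, S. B. Chung and S. Chakravarty, Ann. Phys. **351**, 727 (2014), arXiv:1408.6860.

[11] N. Rombes and S. Chakravarty, arXiv:1808.02140.

[12] S. Kukreja, D. M. Willerton and S.-S. Lee, arXiv:2601.21047. For their general classification in 2+1 dimensions see arXiv:2610.25713.

[13] D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958).

[14] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960).

[15] E. A. Yuzbashyan and B. L. Altshuler, arXiv:2205.06442.

[16] D. Rens, arXiv:2611.21773.

[17] I. J. Schoenberg, Trans. Amer. Math. Soc. **44**, 522 (1938).

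[18] See E. Neuman, J. Inequal. Pure Appl. Math. **5**(1), Art. 15 (2004), and references therein.

[19] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chapters 3 and 7.

[20] S.-S. Lee, Phys. Rev. B **80**, 165102 (2009).
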